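\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=green]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator\diam{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Maxwell's bound holds for most strengths of the charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Maxwell's bound $(n-1)^2$ for the number of nondegenerate equilibria of $n$ point charges in $\bbR^3$ is false in general. We prove that, for large $n$ and for every placement of the charges, it holds for all strengths outside a set of relative measure $\exp(-cn^{1/3})$. The typical number is much smaller. For strengths drawn from symmetric intervals its mean is $O(n)$, which is the optimal order. For arbitrary strengths, a random relative change of size $\delta$ leaves $O(n\log^3(n/\delta))$ equilibria on average, with a stretched exponential tail. The constants do not depend on the positions. For separated positive charges of comparable strengths, it is enough to move one of them. We do not obtain a polynomial bound without an exceptional set.
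\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $A_1,\ldots,A_n$ be distinct points of $\bbR^3$, which we call the sites, and let $\zeta=(\zeta_1,\ldots,\zeta_n)\in\bbR^n$ be a vector of strengths. For $p>0$ consider the potential
\begin{equation}\label{eq:potential}
V(X)=\sum_{j=1}^n\frac{\zeta_j}{|X-A_j|^p},\qquad X\in\Omega=\bbR^3\backslash\{A_1,\ldots,A_n\},
\end{equation}
and let $N$ be its number of nondegenerate critical points. Maxwell's problem \cite{Maxwell,MorseCairns,GNS} asks how large $N$ can be, above all in the Coulomb case $p=1$. In that case Maxwell asserted that $N\leq(n-1)^2$. In the other direction, if all the strengths and their sum are nonzero and $V$ is a Morse function, then $N\geq n-1$. This is due to Morse and Kiang \cite{Kiang}, see \cite[Theorem 1.1]{GNS}.

Arathoon--Ball--Kvalheim \cite{ABK} showed that Maxwell's inequality fails for $n=5$, and constructed configurations with $10n-O(1)$ equilibria. The published upper bounds for $p=1$, on the other hand, are all at least exponential in $n$. The first was obtained by Gabrielov--Novikov--Shapiro \cite{GNS} and was improved by Zolotov \cite{Zolotov}. Edelsbrunner--Fillmore--Oliveira \cite{EFO} proved the bound $2^n(3n-2)^3$ when one site is chosen generically. Enciso--Peralta-Salas \cite{EPS} proved that charges of one sign have finitely many equilibria, and $O(2^nn^3)$ of them. Finding a polynomial bound is a long-standing problem, see \cite{BKLNZ}.

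The one-dimensional problem is settled. Oliveira \cite{Oliveira} and Duan \cite{Duan} proved that a nonconstant restriction of $V$ to a line has at most $2n-1$ critical points, and Binyamini--Kiro--Logunov--Novikov--Zakharov \cite{BKLNZ} independently obtained a linear bound. The argument of \cite{Oliveira} perturbs the strengths of an auxiliary planar potential by Sard's theorem and then counts its critical points by degree theory. This succeeds because all of them have local degree $-1$. In space both signs occur, and the degree gives no upper bound.

Here we also perturb the strengths, but we keep track of the size of the perturbation. This allows us to replace degree theory by B\'ezout's theorem, and it gives linear and nearly linear bounds for the three-dimensional problem itself.

\subsection{Main results}

Throughout, $C$ denotes a positive constant depending only on $p$, whose value may change from one occurrence to the next. We set $\kappa=3$ if $p$ is rational, which includes the Coulomb case, and $\kappa=7$ otherwise. We let the strengths range over an arbitrary box
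\begin{equation}\label{eq:box}
\mathcal Q=\prod_{j=1}^n[\mu_j-\sigma_j,\mu_j+\sigma_j],\qquad \sigma_j>0,\qquad
K=\Big(\sum_{j=1}^n\frac{\mu_j^2}{\sigma_j^2}\Big)^{1/2}.
\end{equation}
Thus $K=0$ for a box centered at the origin, and $K=\sqrt n/\delta$ if each strength $\mu_j\neq0$ is allowed a relative change of size $\delta$. Proportions and means refer to Lebesgue measure.

\begin{theorem}\label{thm:main}
Let $p>0$. For any distinct sites, any box $\mathcal Q$ and any $t\geq1$, the proportion of $\zeta\in\mathcal Q$ for which
\[
N>Cn\big(t+\log(1+K)\big)^{\kappa}
\]
is at most $e^{-t}$. The mean of $N$ over $\mathcal Q$ is at most $Cn(1+\log(1+K))^\kappa$.
\end{theorem}

Nothing is assumed about the sites. They may be symmetric, or clustered at many scales, or such that the field vanishes along curves for special strengths. The $\sigma_j$ may also have wildly different sizes.

\begin{corollary}\label{cor:Coulomb}
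Let $p=1$ and $n\geq2$, and fix any distinct sites.
\begin{enumerate}
\item The mean of $N$ over any box centered at the origin is at most $Cn$. If the sites are not coplanar, it is at least $n-1$.
\item The mean of $N$ over any box $\prod_j[0,b_j]$ of positive strengths is at most $Cn\log^3n$.
\item There are absolute constants $c>0$ and $n_0$ with the following property. If $n\geq n_0$ and $\sigma_j\geq\exp(-cn^{1/3})|\mu_j|$ for all $j$, then Maxwell's inequality $N\leq(n-1)^2$ fails on a proportion at most $\exp(-cn^{1/3})$ of $\mathcal Q$.
\end{enumerate}
\end{corollary}

The upper bounds in (1) and (2) are the cases $K=0$ and $K=\sqrt n$ of Theorem \ref{thm:main}. For (3), take $t=cn^{1/3}$ with $c$ small. If the sites are not coplanar, the derivative of $\nabla V$ with respect to $\zeta$ has rank three everywhere. By Sard's theorem $V$ is then a Morse function for almost every $\zeta$, so $N$ counts all the equilibria and the bound of Morse and Kiang gives the rest of (1). That lower bound is therefore of the right order on average, wherever the charges are placed.

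Equal charges, which are singled out in \cite{GNS,EFO}, leave no strengths to vary. Our second result covers them. As in \cite{EFO}, all the data are fixed except for one site.

\begin{theorem}\label{thm:site}
Let $p>0$, $n\geq2$ and $0<\delta\leq1/2$, and fix strengths with $\delta\leq|\zeta_j|\leq1$. Let $A_1,\ldots,A_{n-1}$ and a ball $\mathcal B$ of radius $\delta$ lie in the unit ball, at distance at least $\delta$ from one another. Then, for $t\geq1$, the proportion of $A_n\in\mathcal B$ for which $V$ has more than
\[
Cn\big(t+\log(1/\delta)\big)^\kappa
\]
nondegenerate critical points in $\{|X|\leq1/\delta\}$ is at most $e^{-t}$.
\end{theorem}

For charges of one sign all critical points lie in the convex hull of the sites, so Theorem \ref{thm:site} bounds $N$ itself.

Theorem \ref{thm:main} follows from a local estimate. We call a ball or spherical shell
\[
\cC=\{X:\ r\leq|X-O|\leq R\},\qquad 0\leq r<R<\infty,
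\]
a \emph{cell} if every site is either \emph{outer}, meaning that $|A_j-O|\geq100R$, or \emph{inner}, meaning that $r>0$ and $|A_j-O|\leq r/100$. The ratio $R/r$ is unrestricted. Let $N_\cC$ be the number of nondegenerate critical points of $V$ in the interior of $\cC$. By the implicit function theorem it is a lower semicontinuous function of $\zeta$, hence measurable.

\begin{theorem}\label{thm:cell}
Suppose that the sites are not coplanar. For every cell $\cC$, every box $\mathcal Q$ and every $t\geq1$, the proportion of $\zeta\in\mathcal Q$ for which $N_\cC>C(t+\log(1+K))^\kappa$ is at most $e^{-t}$.
\end{theorem}

To deduce Theorem \ref{thm:main}, regard $\zeta$ as uniformly distributed in $\mathcal Q$, write $\|\cdot\|_t$ for the $L^t$ norm, and put $L=\log(1+K)$. By Theorem \ref{thm:cell}, $N_\cC$ is stochastically dominated by $C(1+L+T)^\kappa$, where $T$ is a standard exponential variable. Since $\|T^\kappa\|_t\leq(\kappa t)^\kappa$, we get $\|N_\cC\|_t\leq C(t+L)^\kappa$ for all $t\geq1$. Lemma \ref{lem:cover} below covers any compact subset of $\Omega$ by the interiors of $Cn$ cells. Minkowski's inequality and monotone convergence then give
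\begin{equation}\label{eq:moments}
\|N\|_t\leq Cn(t+L)^\kappa,\qquad t\geq1.
\end{equation}
If the sites are coplanar, add four further sites which are not coplanar, with strengths in $[-\epsilon,\epsilon]$. This does not change $K$. Almost surely none of the new sites is a critical point of $V$, and then each nondegenerate critical point of $V$ persists for small $\epsilon$. Letting $\epsilon\to0$ and using Fatou's lemma, we see that \eqref{eq:moments} holds in this case too. The case $t=1$ bounds the mean, and Markov's inequality $\bbP(N>e\|N\|_t)\leq e^{-t}$ gives the rest of Theorem \ref{thm:main}.

We now outline the proof of Theorem \ref{thm:cell}. Section \ref{sec:cells} shows that, on a cell, each kernel is an explicit factor times an analytic function with uniform bounds. Truncating its Taylor series at degree $D$ gives a model with $O(D^\kappa)$ nondegenerate zeroes and an error of order $2^{-D}$. Section \ref{sec:sard} proves a quantitative Sard lemma, which says that such an error changes the number of zeroes only for a small set of parameters.

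The difficulty is that varying the strengths may hardly move the field in some directions. This happens, for instance, when the dominant charges are collinear, and the directions in question change across the cell. Section \ref{sec:strengths} deals with this by writing the field as $P(X)F(X)$. The matrix $P$ contains all the degenerate geometry. We never estimate it, and use only that it is given by a formula of bounded degree. The vector $F$ has at most eight components, and it responds to the strengths uniformly in all directions. Only $F$ is approximated. Finally, Section \ref{sec:site} proves Theorem \ref{thm:site}.

Several of the ingredients are borrowed. Averaging over a small perturbation of arbitrary data is the smoothed analysis of Spielman--Teng \cite{ST}. Bounds in expectation for random fewnomial systems were proved in \cite{BET}. Cells and expansions of this kind come from the fast multipole method \cite{GR,CK}. The comparison with a polynomial model, and the estimate of near-critical values, follow Yomdin \cite{Yomdin}. For related counts of zeroes of analytic maps see \cite{BPPSS,HSW}.

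\begin{remark}[Many equilibria require many digits]
Suppose that a configuration with nonzero strengths keeps at least $m$ nondegenerate Coulomb equilibria under every relative change of its strengths of size $\delta\leq1/2$. Then Theorem \ref{thm:main} gives $\log(n/\delta)\geq(m/Cn)^{1/3}$. Thus no family of examples whose strengths need only polynomially many digits can have superpolynomially many equilibria.
\end{remark}

\begin{remark}[What is not proved]
We would have liked to prove a polynomial bound for every configuration, and we have not. The exceptional sets above are small, but we say nothing about the configurations inside them. Nor do we claim that the exponent $\kappa$ is optimal.
\end{remark}

\section{Decomposition into cells}\label{sec:cells}

We first show that linearly many cells suffice, however the sites are clustered.

\begin{lemma}\label{lem:cover}
Let $\cX\subset\Omega$ be nonempty and compact. Let $d_-$ be its distance to the sites, and $d_+$ the diameter of $\cX\cup\{A_1,\ldots,A_n\}$. Then $\cX$ is covered by the interiors of at most $Cn$ cells. Each of them meets $\cX$, and their nonzero radii lie in $[10^{-8}d_-,2d_+]$.
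\end{lemma}

\begin{proof}
Given $X\in\cX$, let $\rho$ be its distance to the nearest site, and let $J$ be the set of sites at distance at most $300\rho$ from $X$.

Suppose first that $\diam J\leq\rho/300$. Then the sites of $J$ are within $2\rho$ of $X$. The distance $g_J$ from $J$ to the remaining sites is therefore at least $298\rho$, where $g_J=\infty$ if there are none. Choose $O_J\in J$ depending only on $J$, and put
\[
r_J=\max(100\diam J,\ d_-/2),\qquad R_J=\min(g_J/100,\ 2d_+).
\]
Since $\rho\leq|X-O_J|\leq\min(2\rho,d_+)$, we have $r_J<|X-O_J|<R_J$. These data define a cell whose inner sites are those of $J$ and whose interior contains $X$. Every set $J$ obtained in this way satisfies $g_J>\diam J$. Hence, if two of them meet, the one of smaller diameter is contained in the other. A family of nonempty subsets of an $n$-element set, any two of which are nested or disjoint, has at most $2n-1$ members. So this case needs at most $2n-1$ cells.

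Suppose now that $\diam J>\rho/300$. We use the greedy ordering of \cite{Gonzalez}. Number the sites so that each $A_i$ with $i\geq2$ is as far as possible from $\{A_1,\ldots,A_{i-1}\}$. Call this distance $h_i$, and put $h_1=\infty$. The $h_i$ are nonincreasing, and for any $h>0$ every site is at distance less than $h$ from some $A_i$ with $h_i\geq h$. Apply this, with $h=\rho/600$, to two sites of $J$ which are more than $2h$ apart. We obtain two different sites $A_{i'}$ and $A_i$, with $i'<i$, both within $301\rho$ of $X$, and such that
\[
\rho/600\leq h_i\leq|A_i-A_{i'}|\leq602\rho.
\]
Thus $|X-A_i|\leq2\cdot10^5h_i$, and $X$ is at distance at least $h_i/602$ from every site. For each $i\geq2$, cover the closed ball of radius $2\cdot10^5h_i$ about $A_i$ by a bounded number of open balls of radius $10^{-5}h_i$. Keep only those which contain a point $X$ associated with $i$ as above. The center of such a ball is at distance at least $10^{-3}h_i$ from every site, so its closure is a cell. Its radius lies between $10^{-8}\rho$ and $\rho$.
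\end{proof}

From now on we write $s=p+2$, so that the critical points of $V$ are the zeroes of
\begin{equation}\label{eq:field}
E(X)=-\frac1p\nabla V(X)=\sum_{j=1}^n\zeta_j|X-A_j|^{-s}(X-A_j).
\end{equation}
Fix a cell $\cC$ and place the origin at its center. Define
\[
u(X)=(u',u'')=\Big(\frac XR,\ \frac{rX}{|X|^2}\Big)\in[-1,1]^6,\qquad X\in\cC.
\]
Put $\theta_j=|A_j|^{-s}$ for an outer site and $\theta_j=|X|^{-s}$ for an inner site. When $r=0$ there are no inner sites. We then set $u''=0$, and every term or auxiliary variable below which involves a negative power or the logarithm of $|X|$ is to be omitted.

\begin{lemma}\label{lem:expansion}
There are real power series $\omega_j(u)=\sum_\beta\omega_{j,\beta}u^\beta$ in six variables such that
\[
|X-A_j|^{-s}=\theta_j(X)\,\omega_j(u(X)),\qquad X\in\cC.
\]
They satisfy $|\omega_{j,\beta}|\leq C8^{-|\beta|}$, and $\omega_j\geq1/C$ on $[-1,1]^6$.
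\end{lemma}

\begin{proof}
For an outer site put $a=RA_j/|A_j|^2$ and $w=u'$. For an inner site put $a=A_j/r$ and $w=u''$. In both cases $|a|\leq1/100$, and expanding $|X-A_j|^2$ gives the identity with
\[
\omega_j=\big(1-2a\cdot w+|a|^2\,w\cdot w\big)^{-s/2}.
\]
If the coordinates of $w$ are complex numbers of modulus at most $8$, the expression in parentheses differs from $1$ by less than $1/3$. This gives the lower bound, and Cauchy's inequalities give the bound on the coefficients.
\end{proof}

We shall truncate such series. If $|f_\beta|\leq H4^{-|\beta|}$ for all $\beta$, and $\widetilde f$ is the Taylor polynomial of degree $D$ of $f=\sum_\beta f_\beta u^\beta$, then on $[-1,1]^6$
\begin{equation}\label{eq:truncation}
\|f\|_{C^1}+\|\widetilde f\|_{C^1}\leq CH,\qquad \|f-\widetilde f\|_{C^1}\leq CH2^{-D}.
\end{equation}

\section{Perturbation to the polynomial case}\label{sec:sard}

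We use two results of Khovanskii \cite{Khovanskii}, see also \cite[Section 3]{GV}. Consider functions on $\bbR^a$ which are polynomials in the coordinates and in $l$ fixed exponentials of linear forms.
\begin{itemize}
\item[(K1)] A system of $a$ such functions, of degrees $d_1,\ldots,d_a$, has at most
\[
2^{l(l-1)/2}\,d_1\cdots d_a\,(1+d_1+\cdots+d_a)^l
\]
nondegenerate real zeroes. For $l=0$ this is B\'ezout's bound.
\item[(K2)] The common zero set of such functions of degree at most $d$, where $d\geq1$, has at most $(2d)^{c(a,l)}$ connected components, with $c(a,l)$ depending only on $a$ and $l$.
\end{itemize}
Neither bound depends on the coefficients. The first one counts the zeroes of our models.

\begin{lemma}\label{lem:count}
Let $O,O'\in\bbR^3$ and $d\geq1$. Let $f:\bbR^3\backslash\{O,O'\}\to\bbR^3$ have components which are polynomials of degree at most $d$ in $X$, $|X-O|^{-s}$ and $|X-O'|^{-s}$. Then $f$ has at most $Cd^\kappa$ nondegenerate zeroes.
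\end{lemma}

\begin{proof}
If $s=a/b$ with $a,b$ positive integers, introduce $\theta=|X-O|^{-s}$ as a new variable, subject to $\theta^{2b}|X-O|^{2a}=1$. Do the same for $O'$. Each new equation has nonzero derivative with respect to its new variable. So the nondegenerate zeroes of $f$ lift to nondegenerate zeroes of a system of five polynomials, and there are at most $(2a+2b)^2d^3$ of them.

If $s$ is irrational, introduce instead $\tau$ and $\tau'$, with $e^{2\tau}=|X-O|^2$ and $e^{2\tau'}=|X-O'|^2$. The five equations are polynomial in $X$, $e^{2\tau}$, $e^{2\tau'}$, $e^{-s\tau}$ and $e^{-s\tau'}$. Hence (K1) with $l=4$ gives $Cd^7$.
\end{proof}

Let $D\geq1$. We say that a set has \emph{complexity $D$} if it is a coordinate projection of a set defined by a bounded number of conditions $f=0$ or $f\geq0$ in a bounded number of variables. Here each $f$ must be a polynomial of degree $O(D)$ in the variables and in a bounded number of exponentials of linear forms. ``Bounded'' and $O(\cdot)$ refer to absolute constants, and the coefficients are arbitrary. Replacing $f\geq0$ by $f=y^2$ and applying (K2), we see that such a set has at most $(2D)^C$ connected components.

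The next lemma is a version of Yomdin's quantitative Sard theorem \cite{Yomdin}. It is important for us that it requires no bound on the curvature of the manifold $M$, so we include the proof.

\begin{lemma}\label{lem:sard}
Let $M$ be a $k$-dimensional submanifold of a Euclidean space of bounded dimension, and let $G:M\to\bbR^k$ be smooth. Let $\cM_0\subset\cM\subset M$ be compact sets, with $\cM_0$ of zero $k$-dimensional volume. Suppose that $|z|\leq H$ and $|dG_z|\leq H$ for $z\in\cM$, where $H\geq2$. Suppose also that the sets
\[
\cM_0\qquad\text{and}\qquad\{(z,v,G(z),dG_zv):\ z\in\cM,\ v\in T_zM\}
\]
have complexity $D$. Then, for $0<\varepsilon\leq1$, there is a set $\mathcal E\subset[-1,1]^k$ of measure at most $\varepsilon(HD)^C$ with the following property. If $z\in\cM$, and $G'$ is a smooth map defined near $z$ with
\[
G'(z)\in[-1,1]^k\backslash\mathcal E,\qquad |G'(z)-G(z)|\leq\varepsilon,\qquad |dG'_z-dG_z|\leq\varepsilon,
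\]
then $z\notin\cM_0$ and $dG'_z$ is invertible.
\end{lemma}

\begin{proof}
We first bound the volume of $\cM$. Let $\pi$ range over the projections onto the $k$-dimensional coordinate planes. At each point of $M$ the squares of their Jacobians add up to $1$, so the volume of $\cM$ is at most $\sum_\pi\int_\cM|\det d\pi|$. A point at which $d\pi$ is invertible is isolated in its fiber, and the fibers of $\pi$ in $\cM$ have complexity $D$. The area formula therefore bounds each integral by $(2H)^k(2D)^C$.

Let $Z$ be the compact set of those $z\in\cM$ for which $|dG_zv|\leq\varepsilon$ for some unit vector $v\in T_zM$. On $Z$ we have $|\det dG|\leq\varepsilon H^{k-1}$, so $G(Z)$ has measure at most $\varepsilon(HD)^C$. The set $G(\cM_0)$ has measure zero.

Let $S_0$ be the intersection of $[-2,2]^k$ with either one of these two images. Define
\[
S_i=S_{i-1}+[-\varepsilon,\varepsilon]\mathbf e_i,\qquad i=1,\ldots,k,
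\]
where $\mathbf e_1,\ldots,\mathbf e_k$ is the standard basis. These are compact subsets of $[-3,3]^k$ of complexity $D$. A line parallel to $\mathbf e_i$ thus meets $S_{i-1}$ in at most $(2D)^C$ intervals, each of which grows by $2\varepsilon$ in passing to $S_i$. By Fubini's theorem,
\[
|S_i|\leq|S_{i-1}|+2\varepsilon(2D)^C6^{k-1}.
\]
Let $\mathcal E$ be the part of $[-1,1]^k$ covered by the two resulting sets $S_k$. Its measure is at most $\varepsilon(HD)^C$.

Given $z$ and $G'$ as in the statement, we have $G(z)\in[-2,2]^k$. If $z$ belonged to $Z\cup\cM_0$, then $G'(z)$ would belong to $\mathcal E$. Hence $z\notin\cM_0$, and $|dG_zv|>\varepsilon$ for every unit tangent vector $v$. It follows that $dG'_z$ is injective.
\end{proof}

We shall combine Lemma \ref{lem:sard} with a standard consequence of the implicit function theorem. Let $f_\lambda$, for $\lambda\in[0,1]$, be a smooth family of vector fields whose zeroes in $\cC$ form a compact subset of $\cC\times[0,1]$. If all these zeroes are nondegenerate and lie in the interior of $\cC$, then their number does not depend on $\lambda$.

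\section{Varying the strengths}\label{sec:strengths}

In this section we prove Theorem \ref{thm:cell}. The sites are not coplanar, and the cell $\cC$ is centered at the origin.

We begin with the factorization of the field. Define $b_j\in\bbR\times\bbR^3\times\bbR\times\bbR^3$ by
\[
b_j=\sigma_j|A_j|^{-s}(1,A_j,0,0)\quad\text{for outer sites},\qquad
b_j=\sigma_j(0,0,1,A_j)\quad\text{for inner sites}.
\]
The linear map $(y_0,y,y_0',y')\mapsto(y_0X-y)+|X|^{-s}(y_0'X-y')$ sends $b_j$ to $\sigma_j\theta_j(X)(X-A_j)$. Let $k\leq8$ be the dimension of the span of the $b_j$. The matrix $\sum_jb_jb_j^T$ is positive definite on this span. We may therefore identify the span linearly with $\bbR^k$ in such a way that the $b_j$ become vectors $v_j$ with
\begin{equation}\label{eq:frame}
\sum_{j=1}^nv_jv_j^T=I_k.
\end{equation}
In particular $|v_j|\leq1$, $\sum_j|v_j|^2=k$, and $|\sum_jc_jv_j|^2\leq\sum_jc_j^2$ for all real $c_j$.

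The linear map above becomes a $3\times k$ matrix $P(X)$, whose entries are polynomials of degree at most two in $X$ and $|X|^{-s}$. By \eqref{eq:field} and Lemma \ref{lem:expansion},
\begin{equation}\label{eq:factorization}
E(X)=P(X)\sum_{j=1}^n\frac{\zeta_j}{\sigma_j}\,\omega_j(u(X))\,v_j.
\end{equation}
The vectors $X-A_j$ span $\bbR^3$, because the sites are not coplanar. Hence $P(X)$ has rank three on a neighborhood of $\cC$. Nothing else about $P$ will be used.

\begin{proposition}\label{prop:stability}
Let $H\geq2$. Let $F(u)$ and $B(u)$ be power series in six variables, with values in $\bbR^k$ and in the symmetric $k\times k$ matrices respectively. Suppose that
\begin{equation}\label{eq:hypotheses}
|F_\beta|,\ |B_\beta|\leq H4^{-|\beta|}\ \text{ for all }\beta,\qquad B(u)\geq H^{-1}I_k\ \text{ for }u\in[-1,1]^6.
\end{equation}
Then, for all $\eta\in[-1,1]^k$ outside a set of measure at most $1/H$, the vector field
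\[
X\longmapsto P(X)\big(F(u(X))+B(u(X))\eta\big)
\]
has at most $C(\log H)^\kappa$ zeroes in $\cC$.
\end{proposition}

\begin{proof}
Let $\widetilde F$ and $\widetilde B$ be the Taylor polynomials of degree $D$, where $D$ will be a large constant multiple of $\log H$. For $\lambda\in[0,1]$ put
\[
F_\lambda=(1-\lambda)F+\lambda\widetilde F,\qquad B_\lambda=(1-\lambda)B+\lambda\widetilde B,\qquad
f_\lambda(X)=P(X)(F_\lambda+B_\lambda\eta)(u(X)).
\]
By \eqref{eq:truncation} we have $B_\lambda\geq(2H)^{-1}I_k$ on $[-1,1]^6$. Moreover $|F_\lambda+B_\lambda\eta|\leq C_1H$ there, for all $\eta\in[-1,1]^k$ and some constant $C_1$.

Consider the set
\[
M=\{(u(X),Y):\ P(X)Y=0\}\subset\bbR^6\times\bbR^k,
\]
where $X$ ranges over a small neighborhood of $\cC$. Since $u$ is an embedding and $P$ has rank three, $M$ is a submanifold of dimension $3+(k-3)=k$. Let $\cM$ be the compact subset on which $X\in\cC$ and $|Y|\leq C_1H$. Let $\cM_0\subset\cM$ be the subset on which $X\in\partial\cC$. It lies in a submanifold of dimension $k-1$. Define
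\[
G_\lambda(u,Y)=B_\lambda(u)^{-1}\big(Y-F_\lambda(u)\big).
\]

The zeroes $X\in\cC$ of $f_\lambda$ correspond bijectively to the points $z\in\cM$ with $G_\lambda(z)=\eta$, by taking $Y=(F_\lambda+B_\lambda\eta)(u(X))$. Under this correspondence, $X$ is nondegenerate if and only if $dG_\lambda$ is invertible on $T_zM$. Indeed, a tangent vector is given by a pair $(\dot X,\dot Y)$ satisfying $\dot PY+P\dot Y=0$, where $\dot P$ is the derivative of $P$ in the direction $\dot X$. It is annihilated by $dG_\lambda$ exactly when $\dot Y$ is the derivative of $(F_\lambda+B_\lambda\eta)\circ u$ in that direction. For this $\dot Y$, the tangency condition reads $df_\lambda\dot X=0$.

We want to apply Lemma \ref{lem:sard} to $G_1$. The maps $G_\lambda$ do not involve $P$. By \eqref{eq:truncation} and the lower bound on $B_\lambda$, on $[-1,1]^6\times\{|Y|\leq C_1H\}$ we have
\[
|dG_1|\leq H^C,\qquad |G_\lambda-G_1|+|dG_\lambda-dG_1|\leq\varepsilon:=H^C2^{-D}.
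\]
These bounds remain valid on restricting to $M$ with its induced metric. To check the hypothesis on complexity, take $X$ and $\tau=\log|X|$ as auxiliary variables. The points $(u,Y)$ of $M$ and the values $g=G_1(u,Y)$ are described by
\[
e^{2\tau}=|X|^2,\quad Ru'=X,\quad |X|^2u''=rX,\quad P(X)Y=0,\quad \widetilde B(u)g=Y-\widetilde F(u).
\]
The tangent vectors, and their images under $dG_1$, are described by differentiating these equations once. All the resulting equations are polynomials of degree $O(D)$ in the variables and in $e^{2\tau}$ and $e^{-s\tau}$. The conditions defining $\cM$ and $\cM_0$ are polynomial of bounded degree.

Lemma \ref{lem:sard} now gives a set $\mathcal E$ of measure at most $2^{-D}(HD)^C$. Taking $D=\lceil C_2\log H\rceil$ with $C_2$ large, we make this measure and $\varepsilon$ at most $1/H$. For $\eta\notin\mathcal E$, every zero of every $f_\lambda$ in $\cC$ is nondegenerate and interior. Hence $f_0$ and $f_1$ have equally many zeroes in $\cC$.

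If $r>0$, the components of $|X|^{2D}f_1$ are polynomials of degree at most $3D+2$ in $X$ and $|X|^{-s}$, so Lemma \ref{lem:count} bounds this number by $CD^\kappa$. If $r=0$, then $f_1$ is itself a polynomial of degree at most $D+1$, and B\'ezout's bound applies.
\end{proof}

It remains to produce the parameter $\eta$ from the strengths. A translation would leave the box, and its cost would grow with $n$. We use instead a family of diffeomorphisms of the box, whose Jacobians are bounded in $L^2$ because of \eqref{eq:frame}.

\begin{proof}[Proof of Theorem \ref{thm:cell}]
Write $\zeta_j=\mu_j+\sigma_j\xi_j$, with $\xi$ uniformly distributed in $[-1,1]^n$. For $\eta\in[-1,1]^k$ define
\[
\Phi_\eta(\xi)_j=\xi_j+\tfrac16(1-\xi_j^2)\,v_j\cdot\eta.
\]
Since $|v_j\cdot\eta|\leq\sqrt8<3$, the $j$-th coordinate is an increasing function of $\xi_j$ with positive derivative, and it fixes $\pm1$. So $\Phi_\eta$ is a diffeomorphism of $[-1,1]^n$. Its Jacobian $\mathcal J=\prod_j(1-\xi_j\,v_j\cdot\eta/3)$ satisfies
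\[
\bbE\,\mathcal J^2=\prod_j\Big(1+\frac{(v_j\cdot\eta)^2}{27}\Big)\leq e^{|\eta|^2/27}\leq2.
\]
For any measurable $\mathcal A\subset[-1,1]^n$, changing variables and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:shift}
\bbP(\xi\in\mathcal A)^2=\big(\bbE\,[\mathbf 1_{\mathcal A}(\Phi_\eta\xi)\,\mathcal J]\big)^2\leq2\,\bbP(\Phi_\eta\xi\in\mathcal A).
\end{equation}

By \eqref{eq:factorization}, the field corresponding to $\Phi_\eta\xi$ is $P(X)(F+B\eta)(u(X))$, where
\[
F=\sum_j\Big(\frac{\mu_j}{\sigma_j}+\xi_j\Big)\omega_jv_j,\qquad
B=\frac16\sum_j(1-\xi_j^2)\,\omega_j\,v_jv_j^T.
\]
We check that these series satisfy \eqref{eq:hypotheses} for most $\xi$. Lemma \ref{lem:expansion} and \eqref{eq:frame} give $|B_\beta|\leq C8^{-|\beta|}$ for every $\xi$. As the $\xi_j$ are independent and have mean zero, they also give
\[
\bbE\,|F_\beta|\leq\big(K+\sqrt{k/3}\big)\max_j|\omega_{j,\beta}|\leq C(1+K)8^{-|\beta|}.
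\]
Thus $\sum_\beta4^{|\beta|}|F_\beta|$ has mean at most $C(1+K)$, and exceeds $H$ with probability at most $C(1+K)/H$.

For the lower bound on $B$, put $B^\circ=\sum_j(1-\xi_j^2)v_jv_j^T$. Then $B(u)\geq B^\circ/C$ on $[-1,1]^6$. Also $0\leq B^\circ\leq I_k$, so the least eigenvalue of $B^\circ$ is at least its determinant. By the Cauchy--Binet formula,
\[
\det B^\circ=\sum_{|I|=k}\det\big((v_j)_{j\in I}\big)^2\prod_{j\in I}(1-\xi_j^2),
\]
and by \eqref{eq:frame} the squared determinants add up to $1$. The convexity of $x\mapsto x^{-1/2}$ therefore gives
\[
\bbE\,(\det B^\circ)^{-1/2}\leq\big(\bbE\,(1-\xi_1^2)^{-1/2}\big)^k=(\pi/2)^k.
\]
Hence the lower bound in \eqref{eq:hypotheses} fails with probability at most $CH^{-1/2}$. Altogether, for $H\geq C$, the hypotheses \eqref{eq:hypotheses} hold except with probability $C(1+K)H^{-1/2}$.

Let $\mathcal A$ be the set of $\xi$ for which $N_\cC$ exceeds the bound $C(\log H)^\kappa$ of Proposition \ref{prop:stability}. Whenever $\xi$ satisfies \eqref{eq:hypotheses}, the set of $\eta$ with $\Phi_\eta\xi\in\mathcal A$ has measure at most $1/H$. Averaging \eqref{eq:shift} over $\eta$ and using Fubini's theorem, we obtain
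\[
\bbP(\xi\in\mathcal A)^2\leq C_3(1+K)H^{-1/2}
\]
for a constant $C_3$, which we may take large. Now choose $H=C_3^2(1+K)^2e^{4t}$. Then $\bbP(\xi\in\mathcal A)\leq e^{-t}$ and $\log H\leq C(t+\log(1+K))$, as required.
\end{proof}

\section{Moving a single charge}\label{sec:site}

The last site can now take over the role of $\eta$. Under the hypotheses of Theorem \ref{thm:site} all the relevant quantities are bounded by powers of $1/\delta$, so no factorization is needed.

\begin{proof}[Proof of Theorem \ref{thm:site}]
The separation of the sites gives $n\leq C\delta^{-3}$. At distance $\rho\leq\delta/2$ from $A_j$, the $j$-th term of \eqref{eq:field} has norm at least $\delta\rho^{-p-1}$, while the others add up to at most $n(2/\delta)^{p+1}$. So there is a constant $C_4\geq1$ such that, for every $A_n\in\mathcal B$, the critical points to be counted lie in
\[
\cX=\{X:\ |X|\leq1/\delta,\ \ |X-A_j|\geq\delta^{C_4}\text{ for }j<n\}.
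\]
Apply Lemma \ref{lem:cover} to $\cX$ and the first $n-1$ sites. We obtain at most $Cn$ cells, which do not depend on $A_n$ and whose nonzero radii lie between $\delta^C$ and $C/\delta$. Fix one of them, $\cC$, with center $O$. We shall show that, for every $t\geq1$,
\begin{equation}\label{eq:site-cell}
N_\cC\leq C\big(t+\log(1/\delta)\big)^\kappa
\end{equation}
outside a proportion $e^{-t}$ of the points $A_n\in\mathcal B$. Summing over the cells, exactly as in the proof of \eqref{eq:moments}, then gives the theorem.

Let $E_0$ be the sum of the first $n-1$ terms of \eqref{eq:field}. Write its kernels as in Lemma \ref{lem:expansion}, and let $E_1$ be obtained by replacing each $\omega_j$ by its Taylor polynomial of degree $D$. Put $E_\lambda=(1-\lambda)E_0+\lambda E_1$. By \eqref{eq:truncation} and the bounds on the radii, on $\cC$ we have
\begin{equation}\label{eq:site-approx}
\|E_\lambda\|_{C^1}\leq\delta^{-C},\qquad\|E_\lambda-E_1\|_{C^1}\leq\delta^{-C}2^{-D}.
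\end{equation}
The map $\varphi(W)=\zeta_nW|W|^{-s}$ is a diffeomorphism of $\bbR^3\backslash\{0\}$. Consider
\[
f_\lambda(X)=E_\lambda(X)-\varphi(A_n-X),\qquad G_\lambda(X)=X+\varphi^{-1}(E_\lambda(X)).
\]
Then $f_0=E$, and $f_\lambda(X)=0$ if and only if $G_\lambda(X)=A_n$. At such a point $dG_\lambda=(d\varphi)^{-1}df_\lambda$, so the zero is nondegenerate if and only if $dG_\lambda$ is invertible. Since $E_\lambda$ is bounded on $\cC$, the zeroes stay away from $A_n$ and form a compact subset of $\cC\times[0,1]$.

We have $|A_n-X|\leq C/\delta$ on $\cC$. So there is a number $h\geq\delta^C$, independent of $A_n$, such that $|E_\lambda(X)|\geq h$ at every zero of $f_\lambda$ in $\cC$. Take $D\geq C\log(1/\delta)$ so large that the error in \eqref{eq:site-approx} is at most $h/4$. Then all these zeroes lie in
\[
\cM=\{X\in\cC:\ |E_1(X)|\geq h/2\},
\]
and $|E_\lambda|\geq h/4$ on $\cM$. Outside the ball of radius $h/4$, the first two derivatives of $\varphi^{-1}$ are bounded by $\delta^{-C}$. Hence, on $\cM$,
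\[
|dG_1|\leq\delta^{-C},\qquad |G_\lambda-G_1|+|dG_\lambda-dG_1|\leq\delta^{-C}2^{-D}.
\]

Apply Lemma \ref{lem:sard} to $G_1$, with $M$ an open neighborhood of $\cM$ in $\bbR^3$ and $\cM_0=\cM\cap\partial\cC$. The hypothesis on complexity is checked as in Proposition \ref{prop:stability}. The auxiliary variables are now $u$, $\log|X-O|$, $W=G_1(X)-X$ and $\log|W|$, and $G_1$ is described by $\varphi(W)=E_1(X)$. We obtain an exceptional set of measure at most $2^{-D}(D/\delta)^C$. For $D=\lceil C_5(t+\log(1/\delta))\rceil$ with $C_5$ large, this is at most $e^{-t}|\mathcal B|$.

If $A_n$ is outside the exceptional set, all zeroes of all the $f_\lambda$ in $\cC$ are nondegenerate and interior. So $N_\cC$ equals the number of zeroes of $f_1$ in $\cC$. After multiplication by $|X-O|^{2D}$ when $r>0$, the components of $f_1$ are polynomials of degree $O(D)$ in $X$, $|X-O|^{-s}$ and $|X-A_n|^{-s}$. When $r=0$ the term $|X-O|^{-s}$ is absent. Lemma \ref{lem:count} gives $N_\cC\leq CD^\kappa$, which is \eqref{eq:site-cell}.
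\end{proof}

\end{document}
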